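\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\title{On degrees of ampleness and braids in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first order theory of non abelian free groups, $T_{fg}$, is known to be $n$-ample for every $n$. We prove that it also realizes each level of the ample hierarchy separately: for every $n\geq 1$ there is a definable set which is $n$-ample but not $(n+1)$-ample. This set is the orbit of a basis of $\F_{n+2}$ under the pure braid group. The witnessing sequence consists of primitive elements, and it is verified without any description of imaginaries.

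In an appendix we show that the set has Lascar rank $\omega^n$, and that a definable set which gains new points in $\F_\omega$ is $n$-ample for all $n$.
\end{abstract}

\section{Introduction}

Ampleness measures how far forking can imitate incidence in a projective space. Consider a generic flag (point, line, plane, and so on) over an algebraically closed field. Its two ends depend on each other, and each intermediate term makes what precedes it independent from what follows it. Yet the dependence is not explained by any element common to the algebraic closures of consecutive terms. Pillay \cite{PiAmp} turned this picture into a hierarchy, whose first two levels are the negations of $1$-basedness and of $CM$-triviality. We use the form of the definition due to Evans \cite{EvAmp}, localized as in \cite{PiAmp,PW}. All algebraic closures include imaginaries.

\begin{defi}\label{Ample}
Let $T$ be stable and $n\geq 1$. A sequence $a_0,\ldots,a_n$ is ample over $A$ if:
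\begin{enumerate}
\item $a_0$ forks with $a_n$ over $A$;
\item $a_{i+1}$ is independent from $a_0\ldots a_{i-1}$ over $Aa_i$, for $1\leq i<n$;
\item $\acl(Aa_0\ldots a_{i-1}a_i)\cap\acl(Aa_0\ldots a_{i-1}a_{i+1})=\acl(Aa_0\ldots a_{i-1})$, for $0\leq i<n$.
\end{enumerate}
The theory $T$ is $n$-ample if such a sequence exists. A definable set $Y$ is $n$-ample if such a sequence exists with $Y$ defined over $A$ and $a_n$ a tuple of elements of $Y$.
\end{defi}

The hierarchy is strict, by work of Tent \cite{Tent} and of Baudisch, Martin-Pizarro and Ziegler \cite{BMZ}. Their examples, the free pseudospaces, are structures built for this purpose. For the free group, the question of $2$-ampleness was taken up by Pillay \cite{PillayForking}. Ould Houcine and Tent \cite{OHT} proved that $T_{fg}$, and the theory of any non cyclic torsion-free hyperbolic group, is $n$-ample for all $n$. Sklinos \cite{Sklinos} gave another proof for $T_{fg}$, using pseudo-Anosov homeomorphisms and a sequence of primitive elements of $\F_{2n+3}$. Both proofs use generic elements and rely on Sela's description of imaginaries. They place the theory at the top of the hierarchy, but do not say which levels are occupied by its definable sets.

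We show that every level is occupied. Let $\F_m=\langle e_1,\ldots,e_m\rangle$, and let $X_m$ be the set defined by
$$x_1x_2\cdots x_m=e_1e_2\cdots e_m\ \wedge\ \bigwedge_{i\leq m}\exists t\ (x_i=te_it^{-1}).$$
By a theorem of Artin, its points in $\F_m$ form the orbit of the basis under the pure braid group.

\begin{thm}\label{Main}
Let $m\geq 2$ and $n\geq 1$. In $T_{fg}$, the set $X_m$ is $n$-ample if and only if $n\leq m-2$. Moreover, $X_m$ has Lascar rank $\omega^{m-2}$.
\end{thm}

In particular $T_{fg}$ is $n$-ample for all $n$, this is already witnessed by superstable definable sets, and the hierarchy is strict among the definable sets of this one theory.

Section \ref{Prelim} states the results that we quote. In Section \ref{Indep} we show that independence between points of $X_m$ is governed by distance in the curve graph. Section \ref{Witness} exhibits the ample sequence, and Section \ref{Bound} shows that there is no longer one. The appendix computes the Lascar rank, and gives a sufficient condition for a definable set to be $n$-ample for all $n$. We do not decide whether that condition is necessary.

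\begin{rmk}
Our sequence of partial products, and the use of pseudo-Anosov maps for condition (3), are modelled on \cite{Sklinos}. The use of the curve graph to detect forking in free groups is due to Perin and Sklinos \cite{PS}. The expectation that ranks should count nested subsurfaces comes from the work of Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN} on the curve graph as a structure in its own right. Here we have to control everything that the free group induces on $X_m$, and this is done by Theorem \ref{Key}. That theorem is related to Sela's theorem that all test sequences of a hyperbolic tower satisfy the same formulas (see the introduction of \cite{BS}), but it applies to arbitrary sequences which diverge in the curve graph.
\end{rmk}

\section{Preliminaries}\label{Prelim}

The four subsections below deal in turn with stability theory, the theory of the free group, limit groups and braids.

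\subsection{Forking and analysability}

We work in $\M^{eq}$, where $\M$ is a monster model of a stable theory, and write $a\ind{A}B$ for forking independence. The canonical base $\Cb(a/B)$ of the strong type of $a$ over $B$ lies in $\acl(B)$, and in the definable closure of any Morley sequence of that type. For $A\subseteq B$ we have $a\ind{A}B$ if and only if $\Cb(a/B)\subseteq\acl(A)$. See \cite{PillayStability} for these facts.

\begin{fact}[{\cite{PiAmp}, \cite[Section 4]{PW}}]\label{Basic}
Let $a_0,\ldots,a_n$ be ample over $A$.
\begin{itemize}
\item[(i)] We have $a_0\ind{Aa_1}a_n$. If $n\geq2$, then $a_1,\ldots,a_n$ is ample over $Aa_0$. Hence an $n$-ample set is $k$-ample for $1\leq k\leq n$.
\item[(ii)] If $B\ind{A}a_0\ldots a_n$, then the sequence is ample over $AB$.
\item[(iii)] If $Y$ is defined over $A$ and $a_n\in\acl(A\bar y)$ for a tuple $\bar y$ from $Y$, then $Y$ is $n$-ample.
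\end{itemize}
\end{fact}

For (iii), one chooses $\bar y\ind{Aa_n}a_0\ldots a_{n-1}$ and replaces $a_n$ by $\bar y$.

Let $\Sigma$ be a family of definable sets which is invariant under $Aut(\M)$. We write $\cl_\Sigma(A)$ for the set of elements whose type over $A$ is $\Sigma$-analysable. This is an $Aut(\M)$-invariant closure operator. The set $\cl_\Sigma(A)$ contains $\acl(A)$ and every member of $\Sigma$ defined over $A$. Moreover (see \cite[Section 3]{PW}),
\begin{equation}\label{Descent}
a\in\cl_\Sigma(AB)\ \text{ and }\ a\ind{A}B\quad\Longrightarrow\quad a\in\cl_\Sigma(A).
\end{equation}

Palac\'in and Wagner proved that non $n$-ampleness is preserved under unions of families and under analysability. We use this in the following form.

\begin{thm}[\cite{PW}]\label{Analysis}
Suppose that no member of $\Sigma$ is $n$-ample. Then there is no sequence $a_0,\ldots,a_n$, ample over a set $A$, with $a_n$ in $\cl_\Sigma(A)$.
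\end{thm}

\subsection{The free group}

\begin{thm}[\cite{Sel6,KMel,SelaStability}]
The chain $\F_2\leq\F_3\leq\ldots\leq\F_\omega$ is elementary, and $T_{fg}$ is stable.
\end{thm}

From now on $\M$ is a monster model extending $\F_\omega$. We need a precise form of quantifier elimination. A formula over $\F_m$ is called \emph{conjunctive} if it has the shape
$$\exists\bar u\,\big(\Phi(\bar x,\bar u)=1\ \wedge\ \neg\exists\bar v\ \Psi(\bar x,\bar u,\bar v)=1\big),$$
where $\Phi=1$ and $\Psi=1$ are finite systems of equations with coefficients in $\F_m$. Taking $\Psi=1$ inconsistent, we see that Diophantine formulas $\exists\bar u\ \Phi(\bar x,\bar u)=1$ are conjunctive.

\begin{thm}[{Kharlampovich--Myasnikov \cite[Theorem 4]{KMdef}}]\label{QE}
Let $m\geq2$. Every set definable in $\F_m$ is defined by a Boolean combination of conjunctive formulas.
\end{thm}

\begin{thm}[Byron--Sklinos \cite{BS}]\label{Cent}
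The structure induced by a non abelian free group on the centralizer of a non trivial element is that of a pure infinite cyclic group. In particular the centralizer is $1$-based and has Lascar rank one.
\end{thm}

\subsection{Limit groups}

Let $\F$ be a non abelian free group of finite rank. An \emph{$\F$-group} is a group with a fixed copy of $\F$, and an \emph{$\F$-morphism} is a morphism which is the identity on $\F$. An \emph{$\F$-limit group} is a finitely generated $\F$-group in which each finite set is mapped injectively by some $\F$-morphism to $\F$. We write $\iota_w$ for the map $g\mapsto wgw^{-1}$. The following facts make up the construction of Makanin--Razborov diagrams with coefficients.

\begin{thm}[{Sela \cite[Sections 5 and 8]{Sel1}}]\label{MR}
\
\begin{itemize}
\item[(i)] A finitely generated $\F$-group $H$ has finitely many quotients which are $\F$-limit groups, such that each $\F$-morphism $H\to\F$ factors through one of them. There is no infinite sequence of proper epimorphisms between $\F$-limit groups.
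\item[(ii)] Let $H\neq\F$ be an $\F$-limit group which is freely indecomposable relative to $\F$. There are finitely many proper quotient maps $\eta:H\to H'$ onto $\F$-limit groups, such that each $\F$-morphism $H\to\F$ has the form $h'\eta\alpha$. Here $\eta$ is one of these maps, $h':H'\to\F$ is an $\F$-morphism, and $\alpha$ is a modular automorphism of $H$.
\end{itemize}
\end{thm}

The modular automorphisms in (ii) are defined from the abelian JSJ decomposition $\Lambda$ of $H$ relative to $\F$. We use only the following properties. The vertices of the finite graph of groups $\Lambda$ are rigid, abelian or of surface type, and $\F$ lies in a rigid vertex group. A vertex group of surface type is the fundamental group of a compact surface, and its incident edge groups lie in boundary subgroups. A modular automorphism fixes $\F$ pointwise, and restricts to a conjugation on each rigid vertex group and on each edge group.

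\subsection{Braids and pseudo-Anosov homeomorphisms}

Let $m\geq2$ and $c=e_1\cdots e_m$. We view $\F_m$ as the fundamental group of a disc $D_m$ with $m$ holes, with boundary elements $e_1,\ldots,e_m,c$. The braid group $B_m\leq Aut(\F_m)$ is generated by $\sigma_1,\ldots,\sigma_{m-1}$, where
$$\sigma_j(e_j)=e_je_{j+1}e_j^{-1},\qquad \sigma_j(e_{j+1})=e_j,$$
and $\sigma_j$ fixes the other generators. Braids are induced by homeomorphisms of $D_m$. The pure braid group $P_m$ is generated by the $B_m$-conjugates of $\sigma_1^2$.

For an $\F_m$-group $G$, let $X_m(G)$ be the set defined in $G$ by the formula for $X_m$. We identify $x\in X_m(G)$ with the morphism $\F_m\to G$, $e_i\mapsto x_i$. Thus $\bar e=(e_1,\ldots,e_m)$ is the inclusion, $P_m$ acts on $X_m(G)$ by precomposition $x\mapsto x\beta$, and an $\F_m$-morphism $h:G\to G'$ sends $x$ to $hx\in X_m(G')$.

\begin{thm}[{Artin, see \cite[Theorem 1.9]{Birman}}]\label{Artin}
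$X_m(\F_m)=P_m$.
\end{thm}

Consequently, if $G$ has an $\F_m$-morphism to $\F_m$, then every $x\in X_m(G)$ is injective.

By a \emph{curve} we mean an element of $\F_m$ whose conjugacy class is represented by a simple closed curve which is neither null-homotopic nor boundary parallel. Braids send curves to curves, and no curve is conjugate into a boundary subgroup. Up to conjugation and inversion, each curve is $\beta(e_1\cdots e_j)$ for some $\beta\in B_m$ and $2\leq j\leq m-1$ (see \cite{Primer}).

For $m\geq3$, let $d_{\mathcal C}$ be the distance in the curve graph of $D_m$, which for $m=3$ is the Farey graph. This graph is connected and $B_m$ acts on it by isometries. The braid $\sigma_j^2$ is a Dehn twist about $e_je_{j+1}$. These curves, sorted by the parity of $j$, form two multicurves which fill $D_m$. Penner's construction and a theorem of Masur and Minsky therefore give the following.

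\begin{thm}[\cite{Penner,MM}]\label{Pseudo}
Let $m\geq3$ and let $N>0$ be even. Then
$$\psi_N=\sigma_1^N\sigma_2^{-N}\sigma_3^N\cdots\sigma_{m-1}^{\pm N}\in P_m$$
is pseudo-Anosov, and $d_{\mathcal C}(\gamma,\psi_N^l\gamma)\to\infty$ as $l\to\infty$, for every curve $\gamma$.
\end{thm}

We also need two classical facts on surfaces.

\begin{fact}\label{Surfaces}
\
\begin{itemize}
\item[(i)] If $\F_m$ acts on a tree without inversions, and each of $e_1,\ldots,e_m,c$ fixes a vertex, then either $\F_m$ fixes a vertex or some curve fixes an edge.
\item[(ii)] An injective morphism from $\F_m$ to the fundamental group of a compact surface, which sends $e_1,\ldots,e_m,c$ into boundary subgroups, is induced up to conjugation by a finite covering map.
\end{itemize}
\end{fact}

Part (ii) is \cite[Theorem 13.1]{Hempel}. For (i), map the universal cover of $D_m$ equivariantly to the tree, sending boundary lines to vertices, and transversally to the midpoints of edges. The preimage of the midpoints projects to disjoint simple closed curves, each of which fixes an edge. If all of them are null-homotopic or boundary parallel, then one complementary region carries $\F_m$, which therefore fixes a vertex.

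\begin{lemma}\label{FreeProd}
Let $G=G_0*G_1$ with $\F_m\leq G_0$, and suppose that $G$ has an $\F_m$-morphism to $\F_m$. Then $X_m(G)=X_m(G_0)$.
\end{lemma}

\begin{proof}
Let $x\in X_m(G)$, and let $\F_m$ act through $x$ on the Bass--Serre tree. Since $x$ is injective, no curve fixes an edge. So $x(\F_m)$ fixes a vertex, and this must be the only vertex fixed by $x(c)=c$. Hence $x(\F_m)\leq G_0$. Killing $G_1$ provides conjugators in $G_0$.
\end{proof}

\section{Independence in the Braid Orbit}\label{Indep}

In this section and the next we fix $m\geq3$ and write $\F,X,P$ for $\F_m,X_m,P_m$.

\begin{defi}
For a curve $\gamma$, let $x\,E_\gamma\,x'$ be the formula saying that $x,x'\in X$ and that $x(\gamma)$ is conjugate to $x'(\gamma)$. A chain is a formula defining a composite relation $E_{\gamma_1}\circ\cdots\circ E_{\gamma_l}$.

Let $G$ be an $\F$-group. Two points of $X(G)$ are near if they satisfy some chain in $G$, and far otherwise. A tuple $(x^1,\ldots,x^k)$ from $X(G)$ is scattered if $\bar e,x^1,\ldots,x^k$ are pairwise far.
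\end{defi}

Each $E_\gamma$ is an equivalence relation. So nearness is an equivalence relation, and each of finitely many chains implies their concatenation. Chains are positive existential, hence preserved by $\F$-morphisms.

\begin{lemma}\label{Chains}
\
\begin{itemize}
\item[(i)] If $x,x'\in X(G)$ and $x'=\iota_wx\beta$ with $w\in G$ and $\beta\in P$, then $x$ and $x'$ are near. In particular all points of $X(\F)$ are near.
\item[(ii)] Fix a curve $\gamma_0$ and a chain $\E$. Then $d_{\mathcal C}(x(\gamma_0),x'(\gamma_0))$ is bounded on the pairs in $X(\F)$ with $x\,\E\,x'$.
\item[(iii)] $X(\M)$ has infinitely many nearness classes.
\end{itemize}
\end{lemma}

\begin{proof}
Each conjugate $\beta$ of $\sigma_1^{\pm2}$ fixes a curve $\gamma$, and then $x\,E_\gamma\,x\beta$. This gives (i). If $x\,E_\gamma\,x'$ in $\F$, the braids $x,x'$ send $\gamma$ to the same vertex of the curve graph. Hence $d_{\mathcal C}(x(\gamma_0),x'(\gamma_0))\leq2d_{\mathcal C}(\gamma_0,\gamma)$, which gives (ii). Part (iii) follows from (ii), Theorem \ref{Pseudo} and compactness.
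\end{proof}

We will compare $\M$ with the group obtained by freely adjoining infinitely many points of $X$ to $\F$:
$$L=\big\langle\,\F,\ t_{j,i}\ (j\geq1,\ 1\leq i\leq m)\ \big|\ z^j_1z^j_2\cdots z^j_m=c\ \ (j\geq1)\,\big\rangle,\qquad z^j_i=t_{j,i}e_it_{j,i}^{-1}.$$
Put $z^j=(z^j_1,\ldots,z^j_m)$ and $z^0=\bar e$. Given points $x^j\in X(G)$ for $j\geq1$, a choice of conjugators defines an $\F$-morphism $L\to G$ with $z^j\mapsto x^j$. Let $L_K$ be the subgroup generated by $\F$ and the $t_{j,i}$ with $j\leq K$.

\begin{lemma}\label{Universal}
\
\begin{itemize}
\item[(i)] The nearness classes of $X(L)$ are the sets $z^jP$ for $j\geq0$, and these are distinct. A point with entries in $L_K$ lies in $z^jP$ for some $j\leq K$.
\item[(ii)] An $\F$-endomorphism of $L$ which fixes every $z^j$ is an automorphism.
\item[(iii)] Every scattered $k$-tuple in $X(L)$ is the image of $(z^1,\ldots,z^k)$ under an $\F$-automorphism of $L$.
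\end{itemize}
\end{lemma}

\begin{proof}
The group $L$ splits as a graph of groups with one vertex group $\F$ and, for each $j\geq1$, a vertex group $z^j(\F)\cong\pi_1(D_m)$ attached to $\F$ along its $m+1$ boundary subgroups. In the Bass--Serre tree, distinct edges at a surface vertex have stabilizers with trivial intersection. So a non trivial element of $\F$ fixes only one vertex of type $\F$, and its centralizer in $L$ lies in $\F$.

(i) Let $r:L\to\F$ kill all the $t_{j,i}$, and let $x\in X(L)$. For a curve $\gamma$, the element $rx(\gamma)$ is a curve, so $x(\gamma)$ is not conjugate into an edge group. By Fact \ref{Surfaces}(i), $x=\iota_wz^j\beta$ for some $w\in L$, some $j\geq0$ and some endomorphism $\beta$ of $\F$. Replacing $w$ by $w\,z^j(r(w))^{-1}$ and $\beta$ by $\iota_{r(w)}\beta$, we may assume that $r(w)=1$. Then $\beta=rx\in P$. Evaluating at $c$ shows that $w$ centralizes $c$. Hence $w\in\F\cap\ker r$, so $w=1$ and $x\in z^jP$.

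Each $z^jP$ lies in one class by Lemma \ref{Chains}(i). Suppose that $z^j\beta\,E_\gamma\,z^{j'}\beta'$ with $j<j'$. For any $\theta\in P$, apply an $\F$-morphism $L\to\F$ with $z^{j'}\mapsto\theta$ and $z^j\mapsto\bar e$. We find that $\theta\beta'(\gamma)$ is conjugate to $\beta(\gamma)$ for all $\theta$, contrary to Theorem \ref{Pseudo}. Finally, the retraction onto $L_K$ which kills the other generators sends $z^j\beta$ to $\beta\neq z^j\beta$ when $j>K$. This gives the last assertion.

(ii) Such an endomorphism multiplies each $t_{j,i}$ on the right by an element centralizing $e_i$, that is, by a power of $e_i$. It is therefore invertible.

(iii) Permutations of the indices $j\geq1$ induce automorphisms. Fix $j\geq1$ and $\beta\in P$, and take an $\F$-endomorphism $\theta_\beta$ of $L$ which sends $z^j$ to $z^j\beta$ and fixes the other $z^{j'}$. Both composites of $\theta_\beta$ and $\theta_{\beta^{-1}}$ are automorphisms by (ii), so $\theta_\beta$ is an automorphism. Now apply (i).
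\end{proof}

A \emph{lift} of an $\F$-morphism $h:H\to\F$ is an $\F$-morphism $\tilde h:H\to L$ such that $h=\rho\tilde h$ for some $\F$-morphism $\rho:L\to\F$. The next proposition is the geometric core of the paper.

\begin{prop}\label{Lift}
Let $H$ be a finitely generated $\F$-group and $Z\subseteq X(H)$ a finite set. There is a chain $\E$ such that every $\F$-morphism $h:H\to\F$ has a lift $\tilde h$ with the following property: for $x,x'\in Z$, if $\tilde hx$ and $\tilde hx'$ are near in $L$, then $hx\,\E\,hx'$ in $\F$.
\end{prop}

\begin{proof}
It is enough to find finitely many chains, independent of $h$, one of which works in each case. By Theorem \ref{MR}(i) we may assume that $H$ is an $\F$-limit group, and that the result holds for all $\F$-limit groups which are proper quotients of $H$.

If $H=\F$, use Lemma \ref{Chains}(i). If $H=H_0*H_1$ with $\F\leq H_0$ and $H_1\neq1$, then $Z\subseteq X(H_0)$ by Lemma \ref{FreeProd}. We lift $h|_{H_0}$ by induction and extend by $h$ on $H_1$. So we may assume that Theorem \ref{MR}(ii) applies, with JSJ decomposition $\Lambda$.

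\medskip\noindent\emph{Step 1: the position of the points of $Z$.}
Call $x\in Z$ \emph{ordinary} if there is a curve $\gamma_x$ such that $x(\gamma_x)$ is conjugate into an edge group or a rigid vertex group of $\Lambda$. We fix such a curve for each ordinary point.

Suppose that $x$ is not ordinary. The elements $x(e_i)$ and $x(c)$ are conjugate into $\F$, so they fix rigid vertices of the Bass--Serre tree. By Fact \ref{Surfaces}(i), $x(\F)$ fixes a vertex. This vertex is not rigid, and it is not abelian because $x$ is injective. So its stabilizer $Q$ is of surface type. Each of $x(e_i),x(c)$ fixes an edge at this vertex, hence lies in a boundary subgroup. By Fact \ref{Surfaces}(ii), $x(\F)$ has finite index in $Q$.

Take any $\F$-morphism $h_0:H\to\F$. It maps $x(\F)$ isomorphically onto $\F$. Its kernel on $Q$ is therefore finite, hence trivial, and so $Q=x(\F)$. The covering is thus a homeomorphism, and the boundary subgroups of $Q$ are the images under $x$ of those of $\F$.

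Suppose now that $x,x'$ are not ordinary and determine the same vertex of $\Lambda$. Then $x'=\iota_wx\beta$ for some $w\in H$ and $\beta\in Aut(\F)$. Applying $h_0$ shows that $\beta$ is an inner automorphism composed with $(h_0x)^{-1}(h_0x')\in P$. By Lemma \ref{Chains}(i), $x$ and $x'$ are near in $H$.

Let $v_1,\ldots,v_s$ be the vertices of $\Lambda$ determined by the points which are not ordinary. For each $l\leq s$ choose such a point $y^l$, and $w_l\in H$, with $H_{v_l}=w_l\,y^l(\F)\,w_l^{-1}$.

\medskip\noindent\emph{Step 2: construction of the lift.}
Write $h=h'\eta\alpha$ as in Theorem \ref{MR}(ii). The induction hypothesis for $\eta Z$ gives a chain $\E_\eta$ depending only on $\eta$, and a lift $\tilde h'$ of $h'$. Then $g=\tilde h'\eta\alpha$ is a lift of $h$. Choose $K$ such that $L_K$ contains $g(H)=\tilde h'(H')$. Choose a retraction $\pi:L\to L_K$ with $\pi z^{K+l}=gy^l$ for $1\leq l\leq s$.

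We modify $g$ on the vertex groups of $\Lambda$. On $H_{v_l}$ put
$$g'\big(w_l\,y^l(f)\,w_l^{-1}\big)=g(w_l)\,z^{K+l}(f)\,g(w_l)^{-1}\qquad(f\in\F),$$
and on the other vertex groups put $g'=g$. Then $\pi g'=g$ on each vertex group.

Let $b$ generate a maximal boundary subgroup of $H_{v_l}$. By Step 1, $g'(b)$ and $g(b)$ are conjugate to one and the same element $e_i^{\pm1}$ or $c^{\pm1}$. So $g'(b)=k\,g(b)\,k^{-1}$ for some $k\in L$. Applying $\pi$ shows that $\pi(k)$ commutes with $g(b)$, so we may replace $k$ by $k\,\pi(k)^{-1}\in\ker\pi$. Thus, for each oriented edge $\epsilon$ of $\Lambda$, there is $k_\epsilon\in\ker\pi$ such that $g'=\iota_{k_\epsilon}g$ on the copy of the edge group at the initial vertex of $\epsilon$.

Let $\Pi$ be the path group of $\Lambda$ \cite[I.5.1]{Serre}. It is generated by the vertex groups and by symbols $\tau_\epsilon=\tau_{\bar\epsilon}^{-1}$, where $\iota_{\tau_\epsilon}$ carries the terminal copy of the edge group to the initial one. The group $H$ is the subgroup of loops at the vertex whose group contains $\F$. It is a retract of $\Pi$, so $g$ extends to $\Pi$. Setting
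$$g'(\tau_\epsilon)=k_\epsilon\,g(\tau_\epsilon)\,k_{\bar\epsilon}^{-1}$$
respects the relations, and extends $g'$ to $\Pi$. Let $\tilde h$ be its restriction to $H$. This is an $\F$-morphism with $\pi\tilde h=g$, hence a lift of $h$. On each vertex group it agrees with $g'$ up to conjugation. In particular it agrees with $g$, up to conjugation, on each rigid vertex group and each edge group.

\medskip\noindent\emph{Step 3: nearness.}
If $x$ is ordinary, then $\alpha$ preserves the conjugacy class of $x(\gamma_x)$. Therefore
$$\tilde hx\ E_{\gamma_x}\ \tilde h'\eta x\qquad\text{and}\qquad hx\ E_{\gamma_x}\ h'\eta x.$$
In particular $\tilde hx\in z^jP$ for some $j\leq K$. If $x$ is not ordinary and determines $v_l$, then $x$ is near $y^l$, and $\tilde hy^l$ is a conjugate of $z^{K+l}$. So $\tilde hx\in z^{K+l}P$.

Suppose that $\tilde hx$ and $\tilde hx'$ are near. By Lemma \ref{Universal}(i) there are two cases.
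\begin{itemize}
\item Both points are ordinary. Then $\tilde h'\eta x$ and $\tilde h'\eta x'$ are near, so $h'\eta x\ \E_\eta\ h'\eta x'$. Hence $hx,hx'$ satisfy the concatenation of $E_{\gamma_x}$, $\E_\eta$ and $E_{\gamma_{x'}}$.
\item Neither point is ordinary, and they determine the same vertex. Then $x,x'$ satisfy in $H$ a chain which does not depend on $h$, and $hx,hx'$ satisfy it in $\F$.
\end{itemize}
Only finitely many chains occur, which completes the induction.
\end{proof}

\begin{thm}\label{Key}
For each $k$, all scattered $k$-tuples in $X(\M)$ have the same type over $\F$.
\end{thm}

\begin{proof}
Let $\chi(\bar x)=\exists\bar u\,(\Phi(\bar x,\bar u)=1\wedge\neg W(\bar x,\bar u))$ be conjunctive, with $W$ Diophantine. Let $\bar x=(x^1,\ldots,x^k)$ be scattered, and put $\bar z=(z^1,\ldots,z^k)$. By Theorem \ref{QE} it suffices to prove that
$$\M\models\chi(\bar x)\quad\Longleftrightarrow\quad L\models\chi(\bar z).$$

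Assume that $\M\models\chi(\bar x)$. Let $H$ be the group generated by $\F$, letters $s_{j,i}$ ($j\leq k$, $i\leq m$) and letters $\bar u$, with the relations $y^j_1\cdots y^j_m=c$ and $\Phi(\bar y,\bar u)=1$, where $y^j_i=s_{j,i}e_is_{j,i}^{-1}$. It maps to $\M$ over $\F$, so it is an $\F$-group. Let $\E$ be given by Proposition \ref{Lift} for $Z=\{\bar e,y^1,\ldots,y^k\}$.

In $\M$ the relations of $H$ have a solution for which $W(\bar y,\bar u)$ fails and no two of $\bar e,y^1,\ldots,y^k$ satisfy $\E$. Since $\F\prec\M$, there is such a solution in $\F$. We view it as an $\F$-morphism $h:H\to\F$, and take its lift $\tilde h$, with $h=\rho\tilde h$. The tuple $\tilde h\bar y$ is scattered in $L$. Also $W(\tilde h\bar y,\tilde h\bar u)$ fails in $L$, because $\rho$ preserves Diophantine formulas. So $L\models\chi(\tilde h\bar y)$, and $L\models\chi(\bar z)$ by Lemma \ref{Universal}(iii).

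Conversely, assume that $L\models\chi(\bar z)$. Write the witness as a tuple of words $\bar u(\bar t)$ over $\F$ in the $t_{j,i}$ with $j\leq K$, where $K\geq k$. By Lemma \ref{Chains}(iii), extend $\bar x$ to a scattered tuple $(x^1,\ldots,x^K)$. Choose $s_{j,i}\in\M$ with $x^j_i=s_{j,i}e_is_{j,i}^{-1}$. There is an $\F$-morphism $L\to\M$ with $\bar t\mapsto\bar s$, so $\Phi(\bar x,\bar u(\bar s))=1$.

It remains to show that $W(\bar x,\bar u(\bar s))$ fails. If it holds, then $(x^1,\ldots,x^K)$ satisfies the Diophantine formula
$$\exists\bar s\ \Big(\bigwedge_{j\leq K,\ i\leq m}x^j_i=s_{j,i}e_is_{j,i}^{-1}\ \wedge\ W(\bar x,\bar u(\bar s))\Big).$$
By the implication already proved, $(z^1,\ldots,z^K)$ satisfies it in $L$, say with witness $\bar t'$. The $\F$-endomorphism of $L$ which sends $\bar t$ to $\bar t'$ and fixes the other generators fixes every $z^j$. By Lemma \ref{Universal}(ii) it is an automorphism. Hence $L\models W(\bar z,\bar u(\bar t))$, contrary to the choice of $\bar u(\bar t)$.
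\end{proof}

\begin{cor}\label{Generic}
Let $M$ be a small model containing $\F$. Let $x^1,\ldots,x^k\in X(\M)$ be pairwise far, and far from all points of $X(M)$. Then $\bar x\ind{\F}M$, and $\tp(\bar x/M)$ does not depend on the choice of such a $k$-tuple.
\end{cor}

\begin{proof}
Let $(\bar x_i)_{i<\omega}$ be a Morley sequence of $\tp(\bar x/M)$. The type of each term over $M$ and the earlier terms is finitely satisfiable in $M$. The entries of the earlier terms are far from $X(M)$, so they are far from the entries of the new term. Thus each $\bar x_0\ldots\bar x_l$ is scattered.

The same holds for a Morley sequence of $\tp(\bar x/\F)$. By Theorem \ref{Key} the two sequences have the same type over $\F$, so $(\bar x_i)$ is independent over $\F$. Now $\Cb(\bar x/M)$ is definable both over the even terms and over the odd terms, so it lies in $\acl(\F)$. The last assertion follows from Theorem \ref{Key} and the stationarity of types over the model $\F$.
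\end{proof}

\section{Witnessing Ampleness}\label{Witness}

Put $n=m-2$. Write $[g]$ for the conjugacy class of $g$, viewed as an imaginary. We show that the sequence
$$a_i=e_1e_2\cdots e_{i+1}\qquad(0\leq i\leq n)$$
is ample over $A_m=\{c,[e_1],\ldots,[e_m]\}$.

The set $X$ is defined over $A_m$. The group $P$ acts on $\F$ by automorphisms which fix $A_m$, and it is transitive on $X(\F)$. Hence all points of $X(\M)$ have the same type over $A_m$.

For a tuple $\bar b$, let $X[\bar b]$ be the set of tuples which are entrywise conjugate to $\bar b$ and have the same product. Let $i<j$. By Theorem \ref{Artin} and Lemma \ref{FreeProd}, the points of $X[e_i,\ldots,e_j]$ in $\F$ form one orbit of the pure braid group on $e_i,\ldots,e_j$. This is a subgroup of $P$ which fixes the other generators.

\begin{lemma}\label{NearFork}
If $x,y\in X(\M)$ are near, then $x$ forks with $y$ over $A_m$.
\end{lemma}

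\begin{proof}
We may assume that $x=\bar e$. Let $\E$ be a chain with $y\,\E\,\bar e$. The points $\psi_2^{Kl}$ of $X(\F)$, for $l<\omega$, have the type of $\bar e$ over $A_m$. By Lemma \ref{Chains}(ii) and Theorem \ref{Pseudo}, if $K$ is large then the formulas $y\,\E\,\psi_2^{Kl}$ are pairwise inconsistent. So $y\,\E\,\bar e$ divides over $A_m$.
\end{proof}

\begin{prop}\label{D1}
$a_0$ forks with $a_n$ over $A_m$.
\end{prop}

\begin{proof}
Otherwise $e_1\ind{A_m}e_m$, since $a_n=ce_m^{-1}$. Choose $x\in X$ with $x_1=e_1$ and $x\ind{A_me_1}e_m$. Then choose $y\in X$ with $y_m=e_m$ and $y\ind{A_me_m}x$. By transitivity $x\ind{A_m}y$. But $x$ agrees with $\bar e$ on the curve $e_2\cdots e_m$, and $y$ agrees with $\bar e$ on the curve $e_1\cdots e_{m-1}$. So $x$ and $y$ are near, contrary to Lemma \ref{NearFork}.
\end{proof}

\begin{prop}\label{D2}
Let $1\leq i<n$. Then $a_{i+1}\ind{A_ma_i}a_0\ldots a_{i-1}$.
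\end{prop}

\begin{proof}
The set $X[e_1,\ldots,e_{i+1}]$ is defined over $A_ma_i$. Its points in $\F$ form one orbit under automorphisms which fix $A_ma_ie_{i+2}$. So $\tp(e_1,\ldots,e_{i+1}/A_ma_i)$ has only one extension to $A_ma_ie_{i+2}$, and this extension does not fork. Since $a_{i+1}=a_ie_{i+2}$, the result follows.
\end{proof}

The next lemma takes the place of elimination of imaginaries.

\begin{lemma}\label{Orbit}
Let $0\leq i\leq m-3$. Suppose that $d\in\F^{eq}$ has a finite orbit under $\langle\sigma_j^2\rangle$ for each $j$ with $i<j<m$. Then $d\in\dcl(A_m,e_1,\ldots,e_i)$.
\end{lemma}

\begin{proof}
Let $\bar e'=(e_{i+1},\ldots,e_m)$ and $\F'=\langle\bar e'\rangle$. This is an elementary subgroup of rank at least three. We apply Section \ref{Indep} to $\F'$, to $X'=X[\bar e']$ and to the pure braid group $P'$ on $\bar e'$.

Write $d=f(\bar e')$, with $f$ a function definable over $e_1,\ldots,e_i$. Then $\beta(d)=f(\beta)$ for each $\beta\in P'=X'(\F)$. Choose an even $N>0$ such that $\sigma_j^N$ fixes $d$ for all $j>i$. The pseudo-Anosov braid $\psi=\sigma_{i+1}^N\sigma_{i+2}^{-N}\cdots\sigma_{m-1}^{\pm N}$ of $P'$ then fixes $d$.

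Let $\beta\in P'$. We have $f(\beta\psi^l)=\beta(d)$ for all $l$. By Lemma \ref{Chains}(ii) and Theorem \ref{Pseudo}, a given chain relates $\beta\psi^l$ to $\bar e'$ for only finitely many $l\geq0$. By compactness there is $x_\beta\in X'(\M)$, far from $\bar e'$, with $f(x_\beta)=\beta(d)$. This point is far from all of $X'(\F)$. By Corollary \ref{Generic}, with $M=\F$, all the $x_\beta$ have the same type over $\F$. Hence $\beta(d)=d$ for all $\beta$.

Thus $f$ has the constant value $d$ on $X'$, and $X'$ is defined over $A_m,e_1,\ldots,e_i$.
\end{proof}

\begin{prop}\label{D3}
Let $0\leq i<n$. Then
$$\acl(A_ma_0\ldots a_{i-1}a_i)\cap\acl(A_ma_0\ldots a_{i-1}a_{i+1})=\acl(A_ma_0\ldots a_{i-1}).$$
\end{prop}

\begin{proof}
An element $d$ of the intersection lies in $\F^{eq}$, because $\F$ is a model. The automorphism $\sigma_j^2$ fixes $A_m$ and every $a_l$ with $l\neq j-1$. So for $j>i$ it fixes $A_ma_0\ldots a_{i-1}$ and at least one of $a_i,a_{i+1}$. Hence $d$ has a finite orbit under $\langle\sigma_j^2\rangle$. By Lemma \ref{Orbit}, $d$ lies in $\dcl(A_m,e_1,\ldots,e_i)=\dcl(A_ma_0\ldots a_{i-1})$.
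\end{proof}

Since $a_n$ is definable over the point $\bar e$ of $X$, Propositions \ref{D1}, \ref{D2}, \ref{D3} and Fact \ref{Basic}(iii) yield the lower bound.

\begin{thm}\label{Lower}
For $m\geq3$, the set $X_m$ is $(m-2)$-ample.
\end{thm}

\section{Bounding Ampleness}\label{Bound}

Let $m\geq3$, and keep the notation $\F,X$. By a \emph{copy} of $X_s$ we mean its image under an automorphism of $\M$. Let $\Sigma$ be the family of all copies of $X_2,\ldots,X_{m-1}$, and write $\cl$ for $\cl_\Sigma$. We show that $X$ is $1$-based modulo $\Sigma$, and then that this can raise the level of ampleness by at most one.

\begin{lemma}\label{Cut}
Suppose that $x\,E_\gamma\,x'$ in $\M$. Then $x'$ is interdefinable with a pair $(u,v)$, where $u$ lies in a member of $\Sigma$ defined over $x$, and $v$ lies in a member of $\Sigma$ defined over $xu$. Consequently $x'\in\cl(x)$ whenever $x$ and $x'$ are near.
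\end{lemma}

\begin{proof}
We may assume that $\gamma=\beta(e_1\cdots e_j)$, with $\beta\in B_m$ and $2\leq j\leq m-1$. The tuples $y=x\beta$ and $y'=x'\beta$ are interdefinable with $x$ and $x'$ respectively, and both have the type of $\bar e$ over $\emptyset$. They are entrywise conjugate and have the same product. Moreover $d=y_1\cdots y_j$ is conjugate to $d'=y'_1\cdots y'_j$.

Put $u=(d',y'_{j+1},\ldots,y'_m)$ and $v=(y'_1,\ldots,y'_j)$. Then $u\in X[d,y_{j+1},\ldots,y_m]$. This set is a copy of $X_{m-j+1}$, because $(e_1\cdots e_j,e_{j+1},\ldots,e_m)$ is part of a basis. The set $X[v]$ is a copy of $X_j$, and it is defined over $y_1,\ldots,y_j,d'$.
\end{proof}

\begin{lemma}\label{Based}
Let $\F\subseteq A\subseteq B$, and let $b$ be a possibly infinite tuple in $\acl(A\cup X)$. Then $\Cb(b/B)\subseteq\cl(Ab)$.
\end{lemma}

\begin{proof}
First let $\bar x$ be a finite tuple of points of $X$. Choose a model $M\supseteq B$ with $\bar x\ind{B}M$, and put $C=\Cb(\bar x/B)=\Cb(\bar x/M)$. In each nearness class which meets $\bar x$ choose a representative: in $X(M)$ if possible, and otherwise among the entries of $\bar x$. Let $\bar y$ list the representatives of the first kind, and $\bar w$ those of the second. Lemma \ref{Cut} and Corollary \ref{Generic} give
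$$\bar y\subseteq\cl(\bar x),\qquad\bar x\subseteq\cl(\bar y\bar w),\qquad\bar w\ind{\F}M.$$
Take a Morley sequence $(\bar x_i)$ of $\tp(\bar x/M)$, and let $J=(\bar w_i)$ be the corresponding sequence of subtuples. Then $C\subseteq\cl(\bar yJ)$. Also $J\ind{\F}M$, so $C\ind{\F\bar y}J$. By \eqref{Descent}, $C\subseteq\cl(\F\bar y)\subseteq\cl(\F\bar x)$.

In general we may assume that $b$ is finite, and that $b\in\acl(A\bar x)$ with $\bar x\ind{Ab}B$. Then
$$\Cb(b/B)\subseteq\acl\big(A\cup\Cb(\bar x/B)\big)\subseteq\cl(A\bar x).$$
Since $\Cb(b/B)\ind{Ab}\bar x$, another use of \eqref{Descent} concludes the proof.
\end{proof}

\begin{prop}\label{Step}
Let $n\geq2$. If $X_m$ is $n$-ample, then $X_s$ is $(n-1)$-ample for some $s$ with $2\leq s<m$.
\end{prop}

\begin{proof}
Let $a_0,\ldots,a_n$ be ample over $A$, where $X$ is defined over $A$ and $b=a_n$ is a tuple from $X$. After moving the sequence over $A$, Fact \ref{Basic}(ii) allows us to assume that $\F\subseteq A$. Put
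$$A'=Aa_0,\qquad d=\Cb(b/A'),\qquad g=\Cb(d/Aa_1).$$
The tuple $d$ is definable over a Morley sequence of tuples from $X$. So Lemma \ref{Based} gives $g\subseteq\cl(Ad)\subseteq\cl(A')$.

We claim that $b$ forks with $g$ over $A'$. We have $d\ind{Ag}a_1$, and $d\ind{Aa_1}b$ by Fact \ref{Basic}(i). Hence $b\ind{Ag}d$. If the claim failed, then from $b\ind{Ad}A'$ we would also get $b\ind{Ad}g$. Therefore
$$\Cb(b/Adg)\subseteq\acl(Ad)\cap\acl(Ag)\subseteq\acl(Aa_0)\cap\acl(Aa_1)=\acl(A).$$
This gives $b\ind{A}d$, hence $b\ind{A}a_0$, a contradiction.

By the claim, some finite tuple $b'$ from $\Cb(g/A'b)$ forks with $g$ over $A'$. As $g\subseteq\acl(Aa_1)$, it forks with $a_1$ over $A'$. It is definable over realizations of $\tp(g/A')$, so it lies in $\cl(A')$. It also lies in $\acl(A'a_n)$. So the sequence $a_1,\ldots,a_{n-1},b'$ inherits conditions (2) and (3) of Definition \ref{Ample}, over $A'$, from $a_1,\ldots,a_n$. It is therefore ample over $A'$, and Theorem \ref{Analysis} shows that some member of $\Sigma$ is $(n-1)$-ample.
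\end{proof}

\begin{thm}\label{Upper}
For $m\geq2$, the set $X_m$ is not $(m-1)$-ample.
\end{thm}

\begin{proof}
The group $P_2$ is generated by conjugation by $e_1e_2$. So $g\mapsto(ge_1g^{-1},ge_2g^{-1})$ is a definable bijection from the centralizer of $e_1e_2$ onto $X_2$. By Theorem \ref{Cent}, $X_2$ is $1$-based, hence not $1$-ample.

Let $m\geq3$, and suppose that $X_m$ is $(m-1)$-ample. By Proposition \ref{Step}, some $X_s$ with $s<m$ is $(m-2)$-ample. By Fact \ref{Basic}(i) it is $(s-1)$-ample, contrary to the induction hypothesis.
\end{proof}

Theorems \ref{Lower} and \ref{Upper}, with Fact \ref{Basic}(i), prove the first assertion of Theorem \ref{Main}.

\appendix
\section{Appendix}

We first prove the second assertion of Theorem \ref{Main}. We write $U$ for Lascar rank.

\begin{thm}
For $m\geq2$, the set $X_m$ has Lascar rank $\omega^{m-2}$.
\end{thm}

\begin{proof}
For $m=2$ this follows from Theorem \ref{Cent}. Let $m\geq3$, put $k=m-3$ and $A=A_m$, and argue by induction. By Lemma \ref{Cut} and the Lascar inequalities, $U(y/Ax)<\omega^{k+1}$ whenever $x$ and $y$ are near. By Corollary \ref{Generic}, a type in $X$ over a model containing $\F$ therefore either has rank less than $\omega^{k+1}$ or does not fork over $\F$. Hence $U(X)\leq\omega^{k+1}$.

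Suppose that $U(X)<\omega^{k+1}$. For a finite tuple $b$ in $\dcl(X)$ and $B\supseteq A$, let $\delta(b/B)$ be the coefficient of $\omega^k$ in $U(b/B)$. By the Lascar inequalities, $\delta$ is additive. It is bounded on points of $X$, so we can choose near points $x,y$ with $\delta(y/Ax)$ maximal.

The set of $y'\in X$ with $y'_1=y_1$ is defined over $Ay_1$. Deleting the first coordinate identifies it with a copy of $X_{m-1}$. So it has a point $y'$ with $U(y'/Axy_1)=\omega^k$. This point is near $y$, hence near $x$, and so
$$\delta(y/Ax)\geq\delta(y'/Ax)=\delta(y_1/Ax)+1.$$
It follows that $U(y/Axy_1)\geq\omega^k\geq U(y/Ay_1)$, that is, $y\ind{Ay_1}x$. In the same way $y\ind{Ay_m}x$. Thus $\Cb(x/Ay)\subseteq\acl(Ay_1)\cap\acl(Ay_m)$.

Each $\sigma_j^2$ fixes $e_1$ or $e_m$. So Lemma \ref{Orbit}, with $i=0$, gives $\acl(Ae_1)\cap\acl(Ae_m)=\acl(A)$. Since $y$ has the type of $\bar e$ over $A$, we obtain $x\ind{A}y$. This contradicts Lemma \ref{NearFork}.
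\end{proof}

By Lemma \ref{FreeProd}, $X_m$ has the same points in $\F_\omega$ as in $\F_m$. Every set over $\F_r$ which is not $n$-ample for some $n$ has the corresponding property. The proof uses definable simplicity in the same way as \cite{PPST}.

\begin{prop}\label{NewPoints}
Let $r\geq2$ and let $Y$ be definable over $\F_r$, with $Y(\F_\omega)\neq Y(\F_r)$. Then $Y$ is $n$-ample for all $n$.
\end{prop}

\begin{proof}
There are $s\geq r$ and $b\in Y(\F_{s+1})\setminus Y(\F_s)$. Then $b$ is definable over $\F_se_{s+1}$ and not algebraic over $\F_s$, so it forks with $e_{s+1}$ over $\F_s$. As $e_{s+1}$ is generic over $\F_s$ \cite{PillayForking}, the generic type is not foreign to $Y$. By a theorem of Hrushovski (see \cite[Section 3.1]{Wagner}), there is then a definable normal subgroup $N$ of infinite index in $\M$ such that $\M/N$ is $Y$-internal.

The group $\M$ is definably simple \cite{KMdef,PPST}, so $N$ is trivial. Hence $\M\subseteq\dcl(B\cup Y)$ for some small set $B\supseteq\F_r$. Now apply Fact \ref{Basic}(ii) and (iii) to conjugates of the sequences of Section \ref{Witness} chosen independent from $B$.
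\end{proof}

The converse of Proposition \ref{NewPoints} would characterize the definable sets which are $n$-ample for all $n$. We do not prove it. Our induction uses that cutting $X_m$ along a curve produces only copies of the sets $X_s$. For a general definable set one would need a version of Theorem \ref{Key} which is uniform in the boundary values of the surface.

\end{document}
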